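\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{construction}[lem]{Construction}
\newtheorem{rk}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}_f}
\newcommand{\Ap}{\mathbb{A}_f^p}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\sh}{\mathrm{Sh}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\bss}{\backslash}
\newcommand{\tG}{\widetilde{G}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
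\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}

\title[Compactifications of abelian type by Weil restriction]{Toroidal compactifications of integral models of abelian type by Weil restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short construction of the toroidal compactifications of integral models of abelian-type Shimura varieties, first obtained by Wu. Weil restriction along a finite \'etale cover puts an abelian scheme on the Shimura variety itself, and the compactification is a blow-up of the normalization of the Faltings--Chai space. This proves all of Wu's main theorem at hyperspecial level and at intersections of Bruhat--Tits stabilizers. At deeper levels it proves everything except that the boundary charts are torus torsors and that the reduced boundary is Cartier. We show that these two assertions are false in general.
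\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
This paper concerns the boundary of integral models of Shimura varieties of abelian type. Our aim is a short proof of the main theorem of \cite{Wu25}, together with a necessary correction to its statement.

Let $(G,X)$ be a Shimura datum with reflex field $E$. It is of \emph{Hodge type} if it embeds in a Siegel datum. It is of \emph{abelian type} if $G^\der$ is a central quotient of the derived group of a Hodge-type datum with the same adjoint datum. Fix a prime $p$, a place $v\mid p$ of $E$, and a level $K=K_pK^p$ with $K^p$ neat. For abelian type, integral models of $\sh_K=\sh_K(G,X)$ were constructed in \cite{Kis10,KM16} at hyperspecial level and in \cite{KP18,KPZ24} at parahoric level. They are assembled from quotients of Hodge-type models, and the group actions involved are described by twisting abelian varieties.

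\subsubsection*{Background on compactifications}
Toroidal compactifications exist over $\C$ by \cite{AMRT10} and over $E$ by \cite{Pin90}. Integral versions are due to Faltings and Chai \cite{FC90} in the Siegel case, to Lan \cite{Lan13,Lan16} in the PEL case, and to Madapusi \cite{Mad19} in the Hodge case. Wu \cite{Wu25} deduced the abelian case from the Hodge case. His proof introduces coarser cusp labels, extends the twisting construction to $1$-motives, extends Deligne's induction to mixed Shimura varieties, and uses the canonicity theorems that come from $p$-adic shtukas. The subsequent work of Mao and Wu \cite{MW26} takes this construction as an input. For the open Shimura variety at hyperspecial level, Madapusi and Youcis \cite{MY26} have given another approach to twisting, by apertures and Weil restriction of Shimura \emph{data} along totally real fields.

\subsubsection*{Main results}
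For a point $\x$ of the building of $G^\ad$ over $\Q_p$, let $K_\x^\circ\subset K_\x\subset G(\Q_p)$ be the parahoric subgroup and the Bruhat--Tits stabilizer. Choose points $\x_1,\dots,\x_r$ with $K_p\subset\bigcap_iK_{\x_i}$; this is possible for every $K_p$. Put $\ca O=\ca O_{E,(v)}$.

\begin{thmA}[Theorem \ref{main}]
Let $(G,X)$ be of abelian type. Every admissible cone decomposition has a smooth projective refinement $\Sigma$ such that $\sh_K^\Sigma$ has a normal, flat, projective model $\ca S_K^\Sigma$ over $\ca O$, with a stratification by normal flat subschemes extending Pink's. The completion along a stratum is the completion of a torus embedding of a finite quotient of an integral model of a boundary mixed Shimura variety.

After a normalized finite base change, the components of these boundary charts are finite quotients of torus torsors. The charts are themselves torus torsors, and the reduced boundary is a relative Cartier divisor, if $K_p\supset\bigcap_iK^\circ_{\x_i}$. The same holds at principal congruence subgroups of a hyperspecial subgroup when $K^p$ is small. At hyperspecial level the towers of charts are smooth and have the extension property.
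\end{thmA}

This contains the main theorem of \cite{Wu25} (Theorem A and \S4.3 there) in its cases (HS) and ($\mathrm{STB}_n$), now always over $\ca O_{E,(v)}$. In the remaining case (DL) of arbitrary deeper level, it falls short in exactly two assertions: that the charts are always torsors, and that the reduced boundary is always Cartier. These cannot be proved.

\begin{thmB}[Propositions \ref{ce1} and \ref{ce2}]
Let $p=2$. For $G=\GL_2$ there is a subgroup $K_2$ of index two in $G(\Z_2)$ for which the model defined by normalization has complete local ring $\Z_2[\zeta_3][[q,t]]/(t^2-2q)$ at a cusp. For $G=\GSp_4$ and the analogous subgroup, no integral model at all has torus torsors as its boundary charts.
\end{thmB}

The examples are of Siegel type, so they bear equally on the statements at arbitrary level in \cite{Lan16} and \cite[Lem.~3.7.2, Thm.~4.1.5]{Mad19}, on which \cite{Wu25} relies. We therefore use \cite{Mad19} only when the level at $p$ is the full stabilizer of the lattice. This is the original case of that theorem, and it does not involve the passage to deeper level. We do not classify all levels at which the charts are torsors.

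\subsubsection*{Method}
The variety $\sh_K$ has a finite \'etale cover $Y$ carrying a principally polarized abelian scheme $A$ of Hodge type. The Weil restriction $B=\Res_{Y/\sh_K}A$ is a principally polarized abelian scheme on $\sh_K$ itself, defined over $E$. We normalize the coarse Faltings--Chai space along its classifying map. Deck transformations now act by changing level structures on $B$, so they extend to the boundary for free. No twisting, induction or canonicity theorem is needed.

It remains to identify the boundary. Geometrically $B$ comes from a single Hodge embedding, so our space is a finite quotient of a Hodge-type compactification. We use a notion of boundary chart that is stable under finite quotients and blow-ups, and this treats all levels at once. The torsor property is then a separate question, settled by one lemma on automorphisms of semi-abelian varieties.

Several ingredients are borrowed. That lemma adapts the freeness argument of \cite[\S3.4]{Kis10}, which \cite{Wu25} also carries to the boundary. The auxiliary group $G_1$ is a fiber product of the kind used in \cite{Del79,Lov17}. Refinement by blow-up follows Tai and \cite{Lan17}, and the proof of the extension property follows \cite{Kis10,Mad19}.

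\subsection*{Organization of the paper}
Section \ref{s1} collects the characteristic zero theory. Section \ref{s2} introduces good models and treats the Hodge case. Section \ref{s3} constructs $B$ and proves the freeness lemma. The main theorem is stated and proved in Section \ref{s4}, and Section \ref{s5} contains the counterexamples.

\subsection*{Notation and conventions}
\begin{itemize}
\item A \emph{model} of a variety over $F\supset E$ is a normal, flat, quasi-projective scheme over the integral closure of $\ca O$ in $F$, with that generic fiber. Base change of models is followed by normalization.
\item $\ca O^\ur\subset\overline\Q$ is a strict henselization of $\ca O$, with fraction field $E^\ur$.
\item For any $H$ with $H^\ad=G^\ad$, $K_\x(H)$ is the group of $h\in H(\Q_p)$ that fix $\x$ and have bounded image in $H/H^\der$. The parahoric subgroup is the kernel of the Kottwitz homomorphism $\kappa$ on it \cite{HR08}.
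\item $K^p$ is \emph{neat} if, for each $k\in K^p$, no root of unity $\neq1$ lies for all $\ell\ne p$ in the group generated by the eigenvalues of $k_\ell$.
\item Admissible cone decompositions are complete, finite and without self-intersections.
\item An $\ca O$-scheme has the \emph{extension property} if every morphism to it from the generic fiber of a regular, formally smooth $\ca O$-scheme $\ca X$ extends to $\ca X$.
\end{itemize}

\section{Characteristic zero theory}\label{s1}

\subsection{Boundary charts}\label{charts}
The facts in this subsection are from \cite{AMRT10} and \cite[Ch.~4, 6, 7, 12]{Pin90}; see the summary in \cite[\S2.1]{Mad19}.

A cusp label representative $\Phi=(Q,X^+,g)$ consists of an admissible parabolic subgroup, a component of $X$, and an element of $G(\A)$. It determines normal subgroups $U\subset W\subset P$ of $Q$, where $W$ is the unipotent radical and $U$ is its center. It also determines a mixed Shimura datum $(P,D)$, the level $K_\Phi=P(\A)\cap gKg^{-1}$, and a tower
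\[\sh_{K_\Phi}\to\overline{\sh}_{K_\Phi}\to\sh_{K_\Phi,h}\]
over $E$. The first arrow is a torsor under a split torus, and the second is smooth and proper. The group $\Delta^\circ_{\Phi,K}$ of self-equivalences of $\Phi$ fixing the cones acts on the tower through a finite group. We mark the quotient tower by a star.

For a torus torsor $T$ and a cone $\sigma$, let $T(\sigma)$ be the affine torus embedding and $T_\sigma$ its closed stratum. The compactification $\sh_K^\Sigma$ has strata $Z_\Upsilon$ indexed by classes $\Upsilon=[(\Phi,\sigma)]$, where $\sigma$ runs over the interior cones of $\Sigma(\Phi)$. There are canonical strata-preserving isomorphisms over $E$
\begin{equation}\label{pink}
(\sh_K^\Sigma)^\wedge_{Z_\Upsilon}\cong\big(\sh^*_{K_\Phi}(\sigma)\big)^\wedge_{\sh^*_{K_\Phi,\sigma}}.
\end{equation}
All of this is functorial in the Shimura datum and the level, over the reflex field of the source.

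Let $\Gamma$ be the image of $G(\Q)_+\cap gKg^{-1}$ in $G^\ad(\Q)$, so that $\Gamma\bss X^+$ is the component of $\sh_{K,\C}$ attached to $g$. The neutral component of either tower has the form
\begin{equation}\label{tower}
T=\Gamma_\Phi\bss D^+\ \longrightarrow\ C=\Gamma_\Phi\bss(D^+/U(\C))\ \longrightarrow\ M=\Gamma_\Phi\bss D_h^+ .
\end{equation}
For the unstarred tower, $\Gamma_\Phi$ is the image of $P(\Q)_+\cap gKg^{-1}$. For the starred tower, it is the centralizer of $U$ in $\Gamma\cap Q$, which is also the stabilizer of $\sigma$ there. In both cases $T\to C$ is a torsor under the torus with cocharacter lattice $\Gamma_U=\Gamma_\Phi\cap U(\Q)$. Any component becomes neutral after replacing $g$ by an element of $P(\A)g$. For Hodge-type data the two towers agree and $\Gamma_\Phi\subset P^\der(\Q)$. Smoothness of $\Sigma$ always refers to the starred lattices.

\begin{lem}\label{cones}
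Suppose that each geometric component of $\sh_K$ is given an admissible cone decomposition. Then every admissible $\Sigma'$ for $\sh_K$ has a smooth projective refinement that refines all of them.
\end{lem}
\begin{proof}
Admissible refinements of $\Sigma'$ are the subdivisions of its finite cone complex. Each cone receives a finite subdivision from each of the finitely many geometric components of its stratum. Subdivide the complex so as to refine all of these, and then make it smooth and projective as in \cite[9.20, 9.21]{Pin90}.
\end{proof}

\subsection{Hodge-type lifts}\label{lifts}
From now on $(G,X)$ is of abelian type. Let $\tG\to G^\ad$ be the largest covering that occurs as the derived group of a Hodge-type datum \cite[2.3.7--2.3.10]{Del79}. It factors through $G^\der$. The kernel of $G^{\mathrm{sc}}\to\tG$ is a product of groups $\Res_{F/\Q}\mu_2$, one for each factor of type $D^{\mathbb H}$. Fix an imaginary quadratic field $\Bbbk$ unramified at $p$.

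A \emph{lift} is a Hodge-type datum $(G_0,X_0)$ with the same adjoint datum and component $X^+$, such that $G_0^\der=\tG$, the reflex field lies in $E\Bbbk$, and $G_0$ is the generic Mumford--Tate group of $X^+$.

Finitely many lifts are dominated by one, namely the generic Mumford--Tate group in their product. The direct sum of their Hodge embeddings is a Hodge embedding of it. Lifts exist: apply \cite[2.3.10]{Del79} to each simple factor, using the extension $F\Bbbk$ of its totally real field $F$ and embeddings that are the identity on $\Bbbk$, and combine the results in the same way. (For a torus, use an elliptic curve with complex multiplication by $\Bbbk$.) The torus $G_0/\tG$ splits over the Galois closure of $E\Bbbk$, so $G_0$ is unramified at $p$ whenever $G$ is.

Consider a Hodge embedding $\iota:G_0\to\GSp(V)$ with a self-dual lattice $\Lambda\subset V$. We call $(\iota,\Lambda)$ \emph{adapted to} $\x$ if the stabilizer of $\Lambda\otimes\breve\Z_p$ in $G_0(\breve\Q_p)$ is the Bruhat--Tits stabilizer of $\x$. When $G$ is unramified and $\x$ is hyperspecial, we also require that $\iota$ extend to a closed immersion of reductive group schemes over $\Z_p$. Adapted pairs exist, by \cite[\S4.5]{PR24}, \cite[2.3.1]{Kis10}, \cite[4.7]{KM16} and Zarhin's trick. A direct sum of pairs adapted to $\x$ is adapted to $\x$.

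Given a lift, let $G_1$ be the identity component of $G_0\times_{G^\ad}G$. It has derived group $\tG$ and carries a Shimura datum with reflex field in $E\Bbbk\subset E^\ur$. This datum maps to both $(G_0,X_0)$ and $(G,X)$.

\subsection{Connected components}

\begin{lem}\label{constants}
Consider a Shimura datum with reflex field in $E^\ur$, and a level containing a parahoric subgroup at $p$. The geometric components of its boundary towers are defined over $E^\ur$.
\end{lem}
\begin{proof}
It suffices to treat the bottom of the tower, which is attached to $H=P/W$. Let $\x$ define the parahoric subgroup in $gKg^{-1}$. Choose a Levi subgroup of $Q_{\Q_p}$ whose building contains $\x$, and view $H$ as a normal subgroup of it. The kernel of $\kappa$ on $H(\Q_p)$ moves $\x$ only through its action on the building of $H^\ad$. Hence $K_{\Phi,h}$ contains a parahoric subgroup of $H(\Q_p)$.

By Deligne's reciprocity law \cite[2.6.3]{Del79}, whose proof by special points applies to Pink's data, inertia acts on components through the image of the local units in $H(\Q_p)/\mathrm{im}\,H^{\mathrm{sc}}(\Q_p)$. This image is killed by $\kappa$: for tori this is the functoriality of $\kappa$, and a $z$-extension reduces the general case to tori. Finally, $\ker\kappa$ is generated by $\mathrm{im}\,H^{\mathrm{sc}}(\Q_p)$ and any parahoric subgroup \cite{HR08}. (Compare \cite[\S4.3]{KP18}.)
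\end{proof}

\section{Good models and the theory of degeneration}\label{s2}

\subsection{Quasi-torsors and good models}
Let $T\to C$ be a torsor under a split torus with character group $\mathbf S$. Suppose that it extends to a morphism of models
\[\ca T=\Spec_{\ca C}\bigoplus_{m\in\mathbf S}\ca L_m\longrightarrow\ca C,\qquad\ca L_0=\ca O_{\ca C}.\]
Call $m$ \emph{invertible} if, locally on $\ca C$, the sheaf $\ca L_m$ contains a unit of $\ca O_{\ca T}$. The invertible weights form a subgroup of $\mathbf S$, which is all of $\mathbf S$ exactly when $\ca T$ is a torsor. If this subgroup has finite index, we call $\ca T$ a \emph{quasi-torsor}. We use three observations.
\begin{itemize}
\item[(Q1)] An equivariant morphism pulls invertible weights back to invertible weights.
\item[(Q2)] The normalization of a quasi-torsor in a finite equivariant cover by a torus torsor is a quasi-torsor. Indeed, the integral closure of a graded ring in a graded ring is graded, and (Q1) applies.
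\item[(Q3)] The quotient of a quasi-torsor by a finite group commuting with the torus is a quasi-torsor, provided that its generic fiber is a torsor. Indeed, one may take norms of homogeneous units.
\end{itemize}
For a quasi-torsor, define $\ca T(\sigma)$ and $\ca T_\sigma$ by keeping only the weights in $\sigma^\vee$ and in $\sigma^\perp$, respectively. Their rings are integrally closed in $\ca O_{\ca T}$, so these schemes are normal and flat. They are finite over the analogous schemes for the torsor $\Spec\bigoplus_{m\text{ invertible}}\ca L_m$. In particular $\ca T(\sigma)$ is stratified by the $\ca T_\tau$, for the faces $\tau$ of $\sigma$.

\begin{definition}\label{good}
Let $Y^\Sigma$ be a toroidal compactification of a Shimura variety, or of one of its geometric components, over a number field. A \emph{good model} consists of
\begin{itemize}
\item a projective model $\ca Y^\Sigma$, stratified by reduced locally closed subschemes $\ca Z_\Upsilon$ extending the $Z_\Upsilon$;
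\item models $\ca T\to\ca C\to\ca M$ of the starred towers, the first arrow a quasi-torsor and the second proper;
\item strata-preserving isomorphisms $(\ca Y^\Sigma)^\wedge_{\ca Z_\Upsilon}\cong\ca T(\sigma)^\wedge_{\ca T_\sigma}$ extending \eqref{pink}.
\end{itemize}
Here \emph{strata-preserving} means that for each connected affine open $\Spf(R,I)$ of the completion, the morphisms from $\Spec R$ to $\ca Y^\Sigma$ and to $\ca T(\sigma)$ induce the same stratification.
\end{definition}

By excellence, both morphisms from $\Spec R$ are regular. It follows that $\ca Z_\Upsilon\cong\ca T_\sigma$ is normal and flat. Since closures commute with flat pullback, the strata satisfy the same closure relations as in the generic fiber. In particular they are determined by their generic fibers.

We write $R'$ for the $I$-adic completion of $R[1/p]$, which is the ring attached to the generic fiber. The ideal $I$ is prime, the generic points of the strata of $\Spec R$ are primes contained in $I$, and $R_I\to R'_{IR'}$ is faithfully flat.

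\subsection{Quotients and refinements}

\begin{lem}\label{quot}
Let $Y^\Sigma=Y'^\Sigma/H$. Assume either that $Y'=\Gamma'\bss X^+$, $Y=\Gamma\bss X^+$ and $H=\Gamma/\Gamma'$, or that $Y'$ is a Galois base change of $Y$ with group $H$. If the action of $H$ extends to a good model of $Y'^\Sigma$ and to its towers, then the quotients form a good model of $Y^\Sigma$.
\end{lem}
\begin{proof}
The group $H$ permutes the strata, and distinct conjugates of a stratum do not meet each other's closures. The images of the strata therefore stratify the quotient, which is normal, flat and projective. The stabilizer $H_1$ of a stratum is $\Gamma_\Phi/\Gamma'_\Phi$ in the first case and $H$ in the second. It commutes with the torus, so $\ca T=\ca T'/H_1$ is a quasi-torsor by (Q3), and $\ca T(\sigma)=\ca T'(\sigma)/H_1$.

The formal isomorphism for $Y'$ is $H_1$-equivariant, because it is so in characteristic zero. Invariants commute with the flat base change to a completion, so it descends to the quotients. It still preserves strata, as the quotient maps are surjective.
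\end{proof}

\begin{lem}\label{refine}
Let $\ca Y^{\Sigma_0}$ be a good model, and let $\Sigma$ be a smooth projective refinement of $\Sigma_0$ with polarization function $\psi$. Put $\partial_\psi=\sum\psi(e)\partial_e$, where $\partial_e\subset Y^\Sigma$ is the divisor of the ray with primitive generator $e$. Let $\ca I_j$ be the ideal of functions on $\ca Y^{\Sigma_0}$ whose pullback to $Y^\Sigma$ vanishes on $j\partial_\psi$. Then $\ca Y^\Sigma=\Proj\bigoplus_{j\ge0}\ca I_j$ is a good model, with the same towers.
\end{lem}
\begin{proof}
Fix $\sigma\in\Sigma_0(\Phi)$ and $\Spf(R,I)$ as above. Let $\ca I_j^\sigma$ be the sum of the $\ca L_m$ with $m\ge j\psi$ on $\sigma$. The function $\psi$ is concave, and its domains of linearity are the cones of $\Sigma$. So $\bigoplus_j\ca I_j^\sigma$ is finitely generated, and its $\Proj$ is the union $\ca T(\Sigma|_\sigma)$ of the $\ca T(\tau)$ with $\tau\in\Sigma(\Phi)$, $\tau\subset\sigma$.

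Both $\ca I_j$ and $\ca I_j^\sigma$ are finite intersections of valuation ideals centered at generic points of strata. Hence the associated primes of $\ca I_jR$ and $\ca I_j^\sigma R$ lie in $I$, and both ideals are contracted from $R'$. They agree over $R'$ by the theory in characteristic zero, so they are equal. Thus
\[\ca Y^\Sigma\times_{\ca Y^{\Sigma_0}}\Spec R\ \cong\ \ca T(\Sigma|_\sigma)\times_{\ca T(\sigma)}\Spec R .\]
Finitely many $\Spec R$ form a faithfully flat cover of $\ca Y^{\Sigma_0}$. Therefore $\ca Y^\Sigma$ is normal, flat and projective.

On either side of this isomorphism, consider the pullback of the closure of a stratum of the generic fiber. By flatness its generic points lie over primes contained in $I$, so it is determined by its pullback to $R'$. These closures therefore correspond under the isomorphism. Define $\ca Z_\Upsilon$ as the closure of $Z_\Upsilon$ minus the closures of the smaller strata. Completing the displayed isomorphism along $\ca Z_\Upsilon$ gives the strata-preserving isomorphisms required.
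\end{proof}

\subsection{Integral models of Hodge type}\label{hodge}
Let $\Lambda\subset V$ be a self-dual symplectic lattice, and let $N\ge3$ be prime to $p$. For each value of $\dim V$, fix a smooth projective admissible cone decomposition at level one. Let $\ca A_N^\tor$ be the projective compactification of the Siegel space of level $N$ over $\Z_{(p)}$ \cite[IV.6.7, V.5.8]{FC90}. Its quotient $\ca A^\tor$ by $\GSp(\Lambda/N)$ does not depend on $N$.

A cusp gives a weight filtration $W_\bullet V$; put $\Lambda_0=\mathrm{gr}^W_0\Lambda$. The three terms of its tower $\ca T_N^\ddag\to\ca C_N^\ddag\to\ca M_N^\ddag$ classify the following objects, each with level $N$ structure:
\begin{itemize}
\item principally polarized $1$-motives $[\Lambda_0\to J]$;
\item their semi-abelian parts $J$, with marked torus and polarized abelian quotient $J^{\mathrm{ab}}$;
\item the polarized abelian schemes $J^{\mathrm{ab}}$.
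\end{itemize}
The first arrow is a torus torsor and the second is an abelian scheme. We need two further results.
\begin{itemize}
\item[(H1)] Let a normal $\Spf R$ map to the completion along a stratum, and let $\mathfrak U\subset\Spec R[1/p]$ be the complement of the boundary, assumed dense. Over $\mathfrak U$, the universal abelian scheme and the universal $1$-motive have canonically isomorphic $n$-torsion, functorially in $R$ \cite[III.7.3]{FC90}. In characteristic zero this isomorphism induces \eqref{pink} at level $n$; see \cite[Thm.~4.1.1]{Lan12} and \cite[\S2.2]{Mad19}.
\item[(H2)] Let $\iota:G_0\to\GSp(V)$ be a Hodge embedding, and let $K_0(n)\subset G_0(\A)$ be the preimage of the principal congruence subgroup of level $n$. The normalizations of $\ca A_N^\tor$ and of its towers in $\sh_{K_0(N)}$ and in its towers form a good model for the induced cone decomposition $\Sigma_0$ \cite[Thm.~4.1.5]{Mad19}. If $\iota$ extends to a closed immersion of reductive group schemes over $\Z_p$, the towers are smooth \cite[\S4.3]{Mad19}.
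\end{itemize}

Let $n=Np^k$ and $\Gamma(n)=G_0(\Q)_+\cap K_0(n)$; by neatness this group lies in $G_0^\der(\Q)$. Put $Y_n=\Gamma(n)\bss X^+$. Write $T_n\to C_n\to M_n$, $\Gamma_\Phi(n)$ and $\Gamma_U(n)$ for the objects in \eqref{tower}. Calligraphic letters denote the normalizations of the level $N$ Siegel models in these varieties, over any field of definition.

\begin{lem}\label{roots}
Let $\ca T'\to\ca T_N$ be a finite equivariant morphism of quasi-torsors, where $\ca T'$ has cocharacter lattice $p^k\Gamma_U(N)$. Suppose that, over the generic fiber of $\ca T'$, the map $\frac1N\Lambda_0\to J$ given by the level structure extends to $\frac1n\Lambda_0$. Then $\ca T'$ is a torsor.
\end{lem}
\begin{proof}
Multiplication by $p^k$ is finite on $J$, and $\ca T'$ is normal. So the extension is defined over $\ca T'$, and gives a morphism $\ca T'\to\underline{\Hom}(\frac1n\Lambda_0,J)$. The target is a torsor over $\underline{\Hom}(\frac1n\Lambda_0,J^{\mathrm{ab}})$ under the torus with cocharacter lattice $\Hom(\frac1n\Lambda_0,W_{-2}\Lambda)$. The morphism is equivariant for $u\mapsto\iota(u)-1$, because it is so after multiplication by $p^k$ and the torus is connected. The full preimage of that lattice in $U(\Q)$ is $p^k\Gamma_U(N)$. Hence the map on character groups is surjective, and (Q1) applies.
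\end{proof}

\begin{prop}\label{principal}
Over any sufficiently large number field $F$, the scheme $\ca Y_n^{\Sigma_0}$ and its towers form a good model, and each $\ca T_n\to\ca C_n$ is a torsor.
\end{prop}
\begin{proof}
The $\ca T_n$ are quasi-torsors by (Q2), and torsors by Lemma \ref{roots}. Take $\Spf R$ along a stratum of the model in (H2). Let $\ca T'$ be the disjoint union of the $\ca T_n$ for the strata above it, with generic fiber $T'$.

The cover $Y_n$ is open and closed in the scheme of level $p^k$ structures on the abelian scheme, tensored with $F$. The cover $T'$ is open and closed in the corresponding scheme for the $1$-motive. By (H1), these two ambient finite \'etale covers are isomorphic over $\mathfrak U$. The isomorphism matches $Y_n$ with $T'$ after pullback to $R'$. Since $\mathfrak U$ is connected, it matches them over $\mathfrak U$.

Normalization commutes with regular base change. So the normalization of $\Spec R$ in this common cover is both the pullback of $\ca Y_n^{\Sigma_0}$ and the pullback of $\ca T'(\sigma)$. These identifications glue as $R$ varies, being determined over $R'$. They preserve strata, since on both sides the strata are the components of the preimages of those at level $N$.
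\end{proof}

\section{The Weil restriction construction}\label{s3}

\subsection{An abelian scheme on the Shimura variety}

\begin{construction}\label{weil}
Let $\x$ be one of the $\x_i$, and put $K^+=K_\x K^p$. Let $S$ be a connected component of the $E$-scheme $\sh_{K^+}$, and choose $a\in G(\A)$ such that $X^+\times\{a\}$ maps to $S$. Choose a lift $G_0$ with a pair adapted to $a\x$. Let $K_1=K_{a\x}(G_1)K_1^p$, with $K_1^p$ so small that there are morphisms
\[\sh_{K^+}\xleftarrow{\ \cdot a\ }\sh_{K_1}(G_1)\longrightarrow\ca A_3\otimes\Q,\]
where $\ca A_3$ is the Siegel space of level $3$ (use level $4$ if $p=3$). Let $Y\to S$ be the preimage of $S$ under the left arrow. It is a finite \'etale surjection of $E$-schemes. Let $A$ be the pullback to $Y$ of the universal abelian scheme, and put
\[B_\x|_S=\Res_{Y/S}A .\]
\'Etale locally on $S$ this is a product of principally polarized abelian schemes, so it is one itself. Finally, let $B$ be the pullback of $\prod_iB_{\x_i}$ to $\sh_K$. In what follows we may shrink $K^p$ and keep the same $B$.
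\end{construction}

\begin{prop}\label{structure}
Let $\Gamma\bss X^+$ be the geometric component of $\sh_K$ attached to $g$. There are a lift $G_0$, a pair $(\iota,\Lambda)$, and a homomorphism $\rho:\Gamma\to\mathrm{Sp}(\Lambda)$ with the following properties.
\begin{enumerate}
\item The pullback of $B$ to $X^+$ is the family defined by $(\iota,\Lambda)$, with monodromy $\rho$. Moreover $\rho(\gamma)\iota(y)\rho(\gamma)^{-1}=\iota(\gamma y\gamma^{-1})$ for $\gamma\in\Gamma$ and $y\in G_0$.
\item For sufficiently divisible $n$, the group $\Gamma(n)\subset\tG(\Q)$ maps into $gKg^{-1}$. It is thereby a normal subgroup of finite index in $\Gamma$, on which $\rho=\iota$.
\item If $r=1$, then $(\iota,\Lambda)$ is adapted to $g\x_1$. If also $K_p\supset K^\circ_{\x_1}$, then $n$ can be taken prime to $p$.
\end{enumerate}
\end{prop}
\begin{proof}
The complex fiber of the $E$-scheme $Y$ is a union of conjugates $\tau Y$ with $\tau\in\mathrm{Aut}(\C/E)$. Recall the conjugation theorem (\cite{MS82}; \cite[II.4.2, II.5.5]{Mil90}). The conjugate by $\tau$ of a Shimura variety is, Hecke-equivariantly, the Shimura variety of an inner form with the same finite adelic points. This is functorial for data with a special point. If $\tau$ fixes the reflex field, the datum is unchanged up to isomorphism, and one recovers the descent datum of the canonical model up to a Hecke translation. Apply this to $G\leftarrow G_1\to G_0\to\GSp(V)$. The outer two data are unchanged, so $(\tau Y,\tau A)$ arises from Construction \ref{weil} for another lift.

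Each sheet of $Y_\C\times_SX^+$ therefore maps to some $\sh_{K_1}(G_1)$ by $h\mapsto[\gamma h,g_1]$, where $\gamma\in G(\Q)_+$ and $g_1a\in\gamma gK^+$. Absorb $\gamma$ into the identification of adjoint groups. Then $A$ is given on this sheet by a lift and a pair adapted to $g\x$. An element of $\tG(\Q)_+$ that fixes $g\x$ and is close to $1$ in $\tG(\Ap)$ preserves the sheet, and acts on the lattice through the Hodge embedding.

Let $G_0$ dominate the lifts for all sheets and all $\x_i$, and let $(\iota,\Lambda)$ be the direct sum of the pairs. The two sides of the formula in (1) are homomorphisms in $y$ that agree on every $h\in X^+$. They are equal because $G_0$ is the generic Mumford--Tate group. The formula shows that $\Gamma$ normalizes $\Gamma(n)$. This proves (1), (2), and also (3) when $K_p=K_{\x_1}$.

To finish (3), it suffices to find $N$ prime to $p$ with $\Gamma(N)$ in the image of $G^{\mathrm{sc}}(\Q)$, for then $\kappa$ is trivial on $\Gamma(N)$. The obstruction is a homomorphism from a finitely generated group to a product of groups $F^\times/F^{\times2}$, so it has finite image. Each nontrivial class in the image stays nontrivial over $\Q_\ell$ for some $\ell\neq p$. The image of $G^{\mathrm{sc}}(\Q_\ell)$ in $\tG(\Q_\ell)$ is open, so enlarging $N$ removes that class.
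\end{proof}

Replacing $K$ by $gKg^{-1}$ and $\x_i$ by $g\x_i$, we assume $g=1$ whenever a single component is discussed.

\begin{lem}\label{fields}
The covering $Y_n\to\Gamma\bss X^+$, the coverings of the towers \eqref{tower}, and their deck transformations are defined over a number field, compatibly with \eqref{pink}. If $r=1$, $K_p\supset K^\circ_{\x_1}$ and $p\nmid n$, they are defined over $E^\ur$. The deck transformations extend to $\ca Y_n^{\Sigma_0}$ and its towers.
\end{lem}
\begin{proof}
Let $K_1(n)\subset G_1(\A)$ be the preimage of $K_0(n)\times K$. By Proposition \ref{structure}(2), the groups $\Gamma(n)\subset\tG(\Q)$ and $\Gamma_\Phi(n)\subset P_0^\der(\Q)=P_1^\der(\Q)$ lie in $K_1(n)$. So the neutral components of $\sh_{K_1(n)}(G_1)$ and of its towers map isomorphically onto $Y_n$ and its towers. They also map onto the neutral components for $G$. Hence the coverings are defined over any field of definition of the components for $G_1$, and Lemma \ref{constants} gives the second assertion.

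An element $\gamma\in\Gamma$ acts by an automorphism of $(G_0,X_0)$ preserving $K_0(n)$, so its action is defined over the same field. By Proposition \ref{structure}(1), it covers the action of $\rho(\gamma)$ on $\ca A_N^\tor$ and its towers by change of level structure and marking. It therefore extends to the normalizations.
\end{proof}

\subsection{Freeness at parahoric level}
In this subsection $r=1$ and $K^\circ_\x\subset K_p\subset K_\x$. We take $n=N$ prime to $p$ and work over $\ca O^\ur$. The group $\Gamma_\Phi$ is that of either tower.

\begin{prop}\label{free}
The group $\Gamma_\Phi/\Gamma_U\Gamma_\Phi(N)$ acts freely on $\ca C_N$. The quotient $\ca T_N/\Gamma_\Phi\to\ca C_N/\Gamma_\Phi$ is a torus torsor, and $\ca T_N\to\ca T_N/\Gamma_\Phi$ is finite \'etale.
\end{prop}
\begin{proof}
Suppose that $\gamma\in\Gamma_\Phi$ fixes a geometric point $c$ of $\ca C_N$, and that $\gamma^e\in\Gamma_U\Gamma_\Phi(N)$ for a prime $e$. It suffices to show that $\gamma\in\Gamma_U\Gamma_\Phi(N)$.

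Lift $c$ to a point $\hat c$ of $\varprojlim\ca C_{N'}$, where $N'$ runs over the multiples of $N$ prime to $p$. Let $\widehat\Gamma$ be the closure of $\Gamma_\Phi(N)$ in $\tG(\Ap)$. It acts transitively on the lifts of $c$, so $\gamma\delta$ fixes $\hat c$ for some $\delta\in\widehat\Gamma$. Let $J$ be the semi-abelian variety at $c$. The point $\hat c$ identifies its prime-to-$p$ rational Tate module with $W_{-1}V\otimes\Ap$. By the moduli description of $\ca C^\ddag_{N'}$,
\begin{equation}\label{alpha}
\rho(\gamma)\iota(\delta)\big|_{W_{-1}}=\alpha\qquad\text{for an automorphism $\alpha$ of $J$.}
\end{equation}

\emph{Using neatness.} Write $(\gamma\delta)^e=u'\delta'$ with $u'\in\Gamma_U$ and $\delta'\in\widehat\Gamma$. Since $u'$ acts trivially on every $\ca C_{N'}$, the element $\delta'$ fixes $\hat c$. It gives an automorphism of $J$ that respects the polarization of $J^{\mathrm{ab}}$ and is trivial on the torus and on the $N$-torsion. This automorphism is trivial, as $N\geq3$. An element of $\tG$ acting trivially on $W_{-1}V$ lies in $U$, so $\delta'\in U(\Ap)$.

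Thus the image $\theta$ of $\gamma\delta$ in $G^\ad(\Ap)$ satisfies $\theta^e\in U(\Ap)$, and all its eigenvalues are $e$-th roots of unity. But $\theta$ comes from the neat group $K^p$. So for some $\ell\neq p$ the component $\theta_\ell$ is unipotent, and hence equals some $u_\ell\in U(\Q_\ell)$.

\emph{Rationality.} Put $s=\rho(\gamma)\iota(\delta_\ell u_\ell^{-1})$ and $\ca E=\End_{G_0}(V)$. By Proposition \ref{structure}(1), $s$ commutes with $\iota(G_0)$, so $s\in\ca E\otimes\Q_\ell$. By \eqref{alpha}, its restriction to $W_{-1}$ is $\alpha$.

The algebra $\ca E$ acts up to isogeny on the semi-abelian scheme over $C_{N,\C}$. This action commutes with the $\ell$-adic monodromy, so it is defined over $E^\ur$. It extends over $\ca C_N$ by \cite[I.2.7]{FC90}. It is faithful on $W_{-1}V$, because the weights of a nonzero $G_0$-subrepresentation of $V$ are symmetric about $-1$. Since $\End(J)\otimes\Q_\ell$ acts faithfully on the Tate module,
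\[s\in(\ca E\otimes\Q_\ell)\cap(\End(J)\otimes\Q)=\ca E .\]

\emph{Conclusion.} The element $s^{-1}\rho(\gamma)$ is rational and lies in $\iota(\tG(\Q_\ell))$. So it equals $\iota(\tilde\gamma)$ for a lift $\tilde\gamma\in\tG(\Q)$ of $\gamma$. As $s$ acts on $J$ by $\alpha$, \eqref{alpha} now gives $\tilde\gamma\delta\in U(\Ap)$. Choose $u\in U(\Q)$ close to $1$ at $p$ and close to $\tilde\gamma\delta$ away from $p$. Then $u^{-1}\tilde\gamma$ lies in $K_0(N)$ away from $p$. At $p$ it fixes $\x$, so it stabilizes the adapted lattice. Hence $u^{-1}\gamma\in\Gamma_\Phi(N)$ and $u\in\Gamma_U$. This proves freeness.

Every element of $\Gamma_U$ fixes $\x$, so it stabilizes $\Lambda\otimes\Z_p$. Hence $\Gamma_U/\Gamma_U(N)$ has order prime to $p$, and acts on $\ca T_N$ as a finite \'etale subgroup of the torus. The quotient by it is a torsor over $\ca C_N$. The remaining assertions follow by \'etale descent along the free action.
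\end{proof}

\section{Toroidal compactifications of integral models of abelian type}\label{s4}

\subsection{Construction of strata and compactifications}

\begin{construction}\label{constr}
Let $\ca S^0$ be the normalization of $\ca A^\tor$ in $\sh_K$, along the classifying morphism of $B$. (The relative dimension of $B$ may vary with the component.) Let $F/E$ be a sufficiently large finite Galois extension.

\emph{Step 1: the geometric quotient.} By Proposition \ref{structure} and Lemma \ref{fields}, the base change $\ca S_F^0$ is the disjoint union of the schemes $\ca Y_n^{\Sigma_0}/\Gamma$. By Proposition \ref{principal} and Lemma \ref{quot}, each of these is a good model. We obtain models $\ca T_F\to\ca C_F\to\ca M_F$ of the starred towers over $F$, whose components are $\ca T_n/\Gamma_\Phi\to\ca C_n/\Gamma_\Phi\to\ca M_n/\Gamma_\Phi$. They depend only on $B$, and not on any cone.

\emph{Step 2: refinement.} Given an admissible $\Sigma'$, choose by Lemma \ref{cones} a smooth projective refinement $\Sigma$ that refines $\Sigma_0$ on every component. Lemma \ref{refine} gives a good model $\ca S_F^\Sigma$. The morphism $\sh_K^\Sigma\to\ca S^0$ and the divisor $\partial_\psi$ are defined over $E$. So $\Gal(F/E)$ acts on $\ca S_F^\Sigma$ and preserves each stratum.

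\emph{Step 3: descent.} We check that $\Gal(F/E)$ also acts on the towers. Given $\Phi$, take a cone $\sigma\in\Sigma(\Phi)$ of top dimension. Then $\ca C_F$ is the stratum of $[(\Phi,\sigma)]$, so the group acts on it. For $m\in\sigma^\vee$, the sheaf $\ca L_m$ consists of the weight $m$ functions on the generic fiber that are regular on the completion of $\ca S_F^\Sigma$. Since \eqref{pink} is defined over $E$, it is Galois stable. So the group acts on $\ca T_F(\sigma)$ and on its open stratum $\ca T_F$.

Finally, $\ca M_F$ is the normalization in $M_F$ of strata of the coarse minimal compactification $\ca A^{\min}$ \cite[V.2]{FC90}. The morphism $M_F\to\ca A^{\min}$ is defined over $E$. Indeed, its composite with the faithfully flat map $C_F\to M_F$ is a restriction of $\sh_K^\Sigma\to\ca A^\tor\to\ca A^{\min}$. So the group acts on $\ca M_F$.

By Lemma \ref{quot}, the quotients by $\Gal(F/E)$ form a good model $\ca S_K^\Sigma$ over $\ca O$. Denote its towers by $\ca S^*_{K_\Phi}\to\overline{\ca S}{}^*_{K_\Phi}\to\ca S^*_{K_\Phi,h}$. Let $\ca S_{K_\Phi}\to\overline{\ca S}_{K_\Phi}\to\ca S_{K_\Phi,h}$ be their normalizations in the unstarred towers.
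\end{construction}

\subsection{Main theorem on toroidal compactifications}

\begin{thm}\label{main}
Let $(G,X)$ be of abelian type, let $K_p\subset\bigcap_iK_{\x_i}$ be open and compact, and let $K^p$ be neat. Every admissible cone decomposition has a smooth projective refinement $\Sigma$ for which the following hold.
\begin{enumerate}
\item $\ca S_K^\Sigma$ is a normal, flat, projective $\ca O$-scheme with generic fiber $\sh_K^\Sigma$.
\item It is stratified by normal, flat, locally closed subschemes $\ca Z_\Upsilon$ extending the $Z_\Upsilon$, with the same closure relations. The interior $\ca S_K$ is open and dense. Its reduced complement $\partial$ is flat, and a multiple of $\partial$ is a relative effective Cartier divisor.
\item Both the starred and the unstarred towers consist of normal flat schemes. The first arrow is a quasi-torsor and the second is proper. After a normalized finite base change, each component of the first arrow is the quotient of a torus torsor by a finite group. The group $\Delta^\circ_{\Phi,K}$ acts on the unstarred tower through a finite group, with quotient the starred tower.
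\item For $\Upsilon=[(\Phi,\sigma)]$ we have $\ca Z_\Upsilon\cong\Delta^\circ_{\Phi,K}\bss\ca S_{K_\Phi,\sigma}$, and \eqref{pink} extends to strata-preserving isomorphisms
\[(\ca S_K^\Sigma)^\wedge_{\ca Z_\Upsilon}\cong\big(\ca S^*_{K_\Phi}(\sigma)\big)^\wedge_{\ca S^*_{K_\Phi,\sigma}}\cong\Delta^\circ_{\Phi,K}\bss\big(\ca S_{K_\Phi}(\sigma)\big)^\wedge_{\ca S_{K_\Phi,\sigma}}.\]
\item $\ca S_{K_\Phi}\to\overline{\ca S}_{K_\Phi}$ and $\ca S^*_{K_\Phi}\to\overline{\ca S}{}^*_{K_\Phi}$ are torus torsors, and $\partial$ is a relative effective Cartier divisor, in each of these cases:
\begin{enumerate}
\item $K_p\supset\bigcap_iK^\circ_{\x_i}$;
\item $r=1$, $K_{\x_1}=\ca G(\Z_p)$ is hyperspecial, $K_p$ is the kernel of $\ca G(\Z_p)\to\ca G(\Z/p^k)$, and $K^p$ is sufficiently small.
\end{enumerate}
\item If $r=1$ and $K_p=K_{\x_1}$ is hyperspecial, the schemes $\ca S_{K_\Phi}$ are smooth, and $\varprojlim_{K^p}\ca S_{K_\Phi}$ has \'etale transition maps and the extension property. In particular this limit does not depend on any choices.
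\end{enumerate}
\end{thm}

\subsubsection{Proof of (1)--(4)}
For the starred towers, these follow from Definition \ref{good} and Construction \ref{constr}. The unstarred towers are quasi-torsors by (Q2), and their components over $F$ are again quotients $\ca T_n/\Gamma_\Phi$. The group $\Delta^\circ_{\Phi,K}$ acts on them by functoriality of normalization, and the quotients are the starred towers by normality. Taking invariants weight by weight, and then completing, gives the rest of (4).

For the boundary, let $m$ take the value $1$ on the primitive generators of the smooth cone $\sigma$. A local unit of weight $jm$ cuts out $j\partial$ in $\ca T(\sigma)$. The quotient by it is a direct sum of sheaves $\ca L_{m'}$, and so is flat. For a torsor we may take $j=1$. This proves (2), and reduces (5) to the assertion about torsors.

\subsubsection{Proof of (5)}
The torsor property can be checked over $\ca O^\ur$. We treat the starred and unstarred towers together.

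\emph{Case (a) with $r=1$.} By Lemma \ref{fields}, each component of the model over $\ca O^\ur$ has the same generic fiber as $\ca T_N/\Gamma_\Phi$. These two normal models have the same base change to a finite extension, so they coincide. Now apply Proposition \ref{free}.

\emph{Case (a) in general.} Put $K^{(i)}=K_pK^\circ_{\x_i}K^p$. Let $\ca T^{(i)}$ be the model at this level defined by $B_{\x_i}$; it is a torsor by the previous case. The morphism $T\to T^{(i)}$ extends to the models. Indeed, the $1$-motive on $T_n$ is the product of those attached to the $B_{\x_i}$, and this decomposition extends over the normal scheme $\ca T_n$ by \cite[I.2.7]{FC90}. So $\ca T_n$ maps to the Siegel tower for $B_{\x_i}$, hence to its normalization, and we pass to quotients.

The group $K_p$ consists of the elements of $\bigcap_iK_{\x_i}$ whose Kottwitz invariant lies in $\kappa(K_p)$. So an element of $K^{(1)}$ that fixes every $\x_i$ lies in $K$. It follows that $\Gamma_U=\bigcap_i\Gamma_U^{(i)}$, and dually $\mathbf S=\sum_i\mathbf S^{(i)}$. By (Q1), every weight is invertible.

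\emph{Case (b).} Put $K^+=\ca G(\Z_p)K^p$, and mark the objects at this level by $+$. Suppose that $z\in G(\Q)$ is central, and that $zu$ lies in a conjugate of $K^+$ for some unipotent $u$. If $K^p$ is small, Chevalley's congruence theorem \cite{Che51} forces $z\in K_p$. Hence $\Gamma_U=p^k\Gamma_U^+$.

Let $\ca T$ be the part of our model over $\ca O^\ur$ that lies above a component $\ca T^+$. By Proposition \ref{free} at level $K^+$, the scheme $\ca T'=\ca T\times_{\ca T^+}\ca T_N$ is normal. Since $[\Gamma_U^+:\Gamma_U(N)]$ is prime to $p$, it is a quasi-torsor with lattice $p^k\Gamma_U(N)$ over the \'etale cover $\ca C'=\ca C\times_{\ca C^+}\ca C_N$ of $\ca C$. Its part of weight $m\in\mathbf S$ is $\ca L_m\otimes\ca O_{\ca C'}$.

Let $\ca G_0$ be the reductive model of $G_0$. On the generic fiber of $\ca T'$, the monodromy of the $p^k$-torsion of the $1$-motive lies in $\ca G_0(\Z/p^k)$. By the choice of $K_p$, its image in the adjoint group is trivial. It therefore commutes with a cocharacter of $\ca G_0$ defining the weight filtration, and so preserves a splitting of $\Lambda/p^k\to\Lambda_0/p^k$. Such a splitting extends $\frac1N\Lambda_0\to J$ to $\frac1{Np^k}\Lambda_0$. By Lemma \ref{roots}, $\ca T'$ is a torsor. So is $\ca T$, by \'etale descent.

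\subsubsection{End of the proof}
We prove (6). By (H2) the schemes $\ca T_N$ are smooth. By Proposition \ref{free} they are finite \'etale over the components of $\ca S_{K_\Phi}\otimes\ca O^\ur$, for every $K^p$. This gives smoothness, and shows that the transition maps are \'etale.

Let $\ca X$ be regular and formally smooth over $\ca O$, and let $f:\ca X_E\to\varprojlim\sh_{K_\Phi}$ be a morphism. The transition maps are finite and $\ca X$ is normal, so it suffices to extend $f$ at one level. By descent we may assume that $\ca X$ is strictly henselian and local, of residue characteristic $p$. Then $f$ lands in a single component $T$ over $E^\ur$.

Suppose first that $\dim\ca X=1$. We may replace its fraction field by a finite extension, and so lift $f$ to $T_N$. Fix $\ell\ne p$. The $\ell$-adic monodromy of the resulting $1$-motive lies in $\tG(\Q_\ell)$. Its image in $G^\ad(\Q_\ell)$ is trivial, because $f$ lifts to the whole tower. So the monodromy is finite, and after a further extension it is trivial. The point of $\ca M_N^\ddag$ is then integral by the N\'eron--Ogg--Shafarevich criterion, and that of $\ca C_N^\ddag$ by properness. The point of $\ca T_N^\ddag$ is integral too, since the valuations of its torus coordinates are divisible by all powers of $\ell$. As $\ca T_N\to\ca T_N^\ddag$ is finite, $f$ extends.

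In general, $f$ thus extends over an open subset $\ca X^\circ$ whose complement has codimension at least $2$. By purity of the branch locus $\ca X^\circ$ is simply connected, so $f$ lifts to $\ca T_N$. The resulting morphism to $\ca M_N^\ddag$ extends to $\ca X$ by \cite{VZ10}: abelian schemes extend across codimension $2$ on a regular scheme formally smooth over an unramified base. The morphism to $\ca C_N^\ddag$ then extends, because rational sections of an abelian scheme over a regular base are everywhere defined \cite[8.4, Cor.~6]{BLR90}. Finally $\ca T_N\to\ca C_N^\ddag$ is affine and $\ca X$ is normal, so $f$ extends. \qed

\begin{rk}
At hyperspecial level, (6) identifies $\ca S_K$ with the canonical model of \cite{Kis10,KM16}. At stabilizer level, the Hodge-type models $\ca Y_N$ do not depend on the adapted pair, by \cite{PR24}. So $\ca S_K$ is built from the same quotients as in \cite{Wu25}, and the models at other levels are normalizations of products of these, as there. This comparison plays no role in the proof.
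\end{rk}

\section{Failure of the torsor property}\label{s5}
Let $G$ be $\GL_2$ or $\GSp_4$, with similitude character $\nu$, and let $p=2$. The group $G(\mathbb F_2)$ is the symmetric group $\mathfrak S_3$ or $\mathfrak S_6$. Let $\epsilon$ be its sign character, which takes the value $-1$ on transvections. Let $\chi$ be the character of $\Z_2^\times$ that corresponds to $\Q(\sqrt2)$. Put
\[K_2=\{k\in G(\Z_2):\epsilon(k)=\chi(\nu(k))\},\]
and let $K^2$ be the principal congruence subgroup of level $3$. For $\GL_2$, this condition at $2$ also appears in \cite{DD12}. Put $\ca O_0=\Z_2[\zeta_3]$, a discrete valuation ring with uniformizer $2$.

Let $\Phi$ be the standard zero-dimensional cusp. Then $P=U\rtimes\mathbb G_m$, where $U$ is the group of symmetric matrices, and $\Delta^\circ_{\Phi,K}$ is trivial. At level $G(\Z_2)K^2$ the chart is a split torus over $\Q(\zeta_3)$, with coordinates $q_{ij}$ for $i\le j$. The $2$-adic tower above it is obtained by adjoining $2$-power roots of unity and of the $q_{ij}$. The character $\epsilon$ is trivial on $\mathbb G_m(\Z_2)$, and sends $(b_{ij})\in U(\Z_2)$ to $(-1)^{\sum_{i\le j}b_{ij}}$. So $\overline{\sh}_{K_\Phi}=\Spec\Q(\zeta_3)$, and $\sh_{K_\Phi}$ is the double cover
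\begin{equation}\label{double}
t^2=2\prod_{i\le j}q_{ij}.
\end{equation}

\begin{prop}\label{ce1}
For $G=\GL_2$, the normalization of $X(3)_{\Z_2}$ in $\sh_K$ has complete local ring $\ca O_0[[q,t]]/(t^2-2q)$ at the cusp $\Phi$. Its chart is not a torsor, and its reduced boundary is not Cartier.
\end{prop}
\begin{proof}
The character $\epsilon$ corresponds to the square root of the discriminant $\Delta$, and $\nu$ is the cyclotomic character. So $\sh_K\to Y(3)$ is obtained by adjoining $\sqrt{2\Delta}$. At the cusp, $X(3)$ has complete local ring $\ca O_0[[q]]$. There $\Delta=q^3\prod_{j\ge1}(1-q^{3j})^{24}$, which is $q$ times a square.

The displayed ring is a two-dimensional hypersurface that is regular away from its closed point. It is therefore normal, and so it is the normalization. It is not regular, whereas a torsor would give a power series ring over $\ca O_0$. The ideal $(q,t)$ of the cusp is not principal.
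\end{proof}

This is the model that \cite{Wu25} attaches to $K$ in its case (DL). In higher dimension, no other choice of model can repair the statement.

\begin{prop}\label{ce2}
Let $G=\GSp_4$, and let $\Sigma$ be any admissible cone decomposition. There is no proper algebraic space over $\Z_2$ extending $\sh_K^\Sigma$, stratified as in Theorem \ref{main}(2), for which the isomorphisms \eqref{pink} at $\Phi$ extend to the torus embeddings of a normal flat torus torsor $\ca T\to\ca C$.
\end{prop}
\begin{proof}
Suppose that there is one, and let $\sigma\in\Sigma(\Phi)$ have top dimension. Its stratum is closed and isomorphic to $\ca C$. So $\ca C$ is proper, normal and flat, which forces $\ca C=\Spec\ca O_0$. Each $\ca L_m$ is then a free $\ca O_0$-module of rank one. For a nonzero function $f$ of weight $m$, define $\ord(f)\in\Z$ by $\ca O_0f=2^{\ord(f)}\ca L_m$. As $\ca T$ is a torsor, $\ord$ is a homomorphism.

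Let $\delta\in\GL_2(\Z)$ be congruent to $1$ modulo $6$. As an element of the Levi subgroup it lies in $K$. So $\sigma$ and $\delta\sigma$ index the same stratum, and their isomorphisms \eqref{pink} differ by $\delta$. For $m\in\sigma^\vee$, the module $\ca L_m$ consists of the weight $m$ functions that are regular on the integral completion. Hence $\ord$ is invariant under $\delta$.

On monomials in the $q_{ij}$, the function $\ord$ is thus an invariant linear form on the symmetric square of the standard representation, so it vanishes. Now \eqref{double} gives $2\ord(t)=1$, a contradiction.
\end{proof}

\end{document}
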